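\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathfrak{hol}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\title[Equivalence loci and complete invariants]{Equivalence loci of nonminimal CR manifolds \\ and the nonexistence of \\ complete biholomorphic invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
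The points at which a real-analytic CR manifold is biholomorphically equivalent to a given germ are known to form a locally closed submanifold if the manifold is minimal and holomorphically nondegenerate. We show that this fails at nonminimal points: on a pseudoconvex hypersurface in $\C^2$, this set can be an orbit of an irrational rotation. Consequently, germs of real-analytic hypersurfaces have no complete system of Borel invariants. We also prove that the set is always an immersed submanifold with countably many components, provided that the manifold is holomorphically nondegenerate and minimal at some point.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\C^N$ be a connected real-analytic generic submanifold. For $p\in M$, consider the \emph{equivalence locus}
\[
E_p=\{q\in M \colon \text{the germs } (M,q) \text{ and } (M,p) \text{ are biholomorphically equivalent}\}.
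\]
A basic question, which to our knowledge goes back to Rothschild, is whether $E_p$ is a locally closed real-analytic submanifold of $M$. It is closely related to Poincar\'e's \emph{probl\`eme local} \cite{Poincare07}, which asks when two germs of real hypersurfaces are equivalent. The traditional answer to that problem is a complete system of invariants or a normal form, as given by Chern and Moser \cite{CM74} for Levi nondegenerate hypersurfaces and by Kol\'a\v r \cite{Kolar05} for hypersurfaces of finite type in $\C^2$.

Della Sala, Juhlin and Lamel \cite{dSJL15} proved that $E_p$ is a locally closed real-analytic submanifold if $M$ is minimal and holomorphically nondegenerate. For such germs they also constructed a function which characterizes the equivalence class. Their results do not cover nonminimal points, where new phenomena occur. Kossovskiy and Shafikov \cite{KS16a} found nonminimal hypersurfaces which are formally but not biholomorphically equivalent. On the other hand, for nonminimal hypersurfaces in $\C^2$ there are formal normal forms, due to Ebenfelt, Kossovskiy and Lamel \cite{EKL22}, and a summability theory for formal maps, due to Kossovskiy, Lamel and Stolovitch \cite{KLS22}. As far as we know, both the structure of $E_p$ and the existence of complete invariants have remained open at nonminimal points, even in $\C^2$.

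Our first main result answers the question about $E_p$ in the negative, in every dimension. We use coordinates $(z,w)\in\C^{N-1}\times\C$.

\begin{theorem}\label{t:main}
Let $N\geq2$ and $0<\lambda_1<\dots<\lambda_{N-1}<1/2$, and put
\[
Rz=(e^{2\pi i\lambda_1}z_1,\dots,e^{2\pi i\lambda_{N-1}}z_{N-1}).
\]
There is a connected pseudoconvex real-analytic hypersurface $M\subset\C^N$, containing $X=\{w=0\}$ and strictly pseudoconvex outside $X$, with the following properties.
\begin{itemize}
\item[(a)] There is a germ $T$ along $X$ of a biholomorphism preserving $M$, with $T(z,0)=(Rz,0)$, such that every germ of a biholomorphism $(M,p)\to(M,q)$ with $p\in X$ is the germ of $T^k$ for exactly one $k\in\Z$. In particular,
\[
E_{(z,0)}=\{(R^kz,0)\colon k\in\Z\}.
\]
\item[(b)] The germs of $M$ at $(z,0)$ and $(z',0)$ are formally equivalent whenever $|z_j|=|z_j'|$ for all $j$.
\end{itemize}
\end{theorem}

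If $N=2$, $\lambda_1$ is irrational and $z\neq0$, then $E_{(z,0)}$ is a countable dense subset of a circle. It is not locally closed at any of its points. Note also that the stability group of $M$ at the origin is infinite cyclic, whereas at a minimal, finitely nondegenerate point a stability group is real-algebraic \cite{BER99} and so has finitely many components.

Theorem~\ref{t:main} limits the form that a solution of Poincar\'e's problem can take. We call an invariant \emph{Borel} if it is a measurable function of the Taylor coefficients of a defining function (see Definition~\ref{d:borel}).

\begin{corollary}\label{c:borel}
For $N\geq2$, there is no complete Borel invariant for the biholomorphic equivalence of germs of real-analytic hypersurfaces in $\C^N$. This remains true for the class of pseudoconvex, holomorphically nondegenerate hypersurfaces.
\end{corollary}

Thus no countable list of Borel numerical invariants separates the equivalence classes, and one cannot select a single normal form from each class in a Borel way. This does not conflict with formal classifications, or with normal forms that are unique only up to a group action.

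Our second main result describes the structure which $E_p$ retains at nonminimal points. We write $\hol(M,q)$ for the Lie algebra of germs at $q$ of infinitesimal automorphisms of $M$.

\begin{theorem}\label{t:immersed}
Let $M\subset\C^N$ be a connected real-analytic generic submanifold which is holomorphically nondegenerate and minimal at some point. Then for every $p\in M$ the set $E_p$ is an injectively immersed real-analytic submanifold of $M$, of pure dimension and with at most countably many components. Its tangent space at $q$ consists of the values at $q$ of the elements of $\hol(M,q)$. It is an embedded submanifold if and only if it is locally closed.
\end{theorem}

A connected real-analytic hypersurface in $\C^2$ either is Levi flat, in which case $E_p=M$, or satisfies these hypotheses. So in $\C^2$ every equivalence locus is an immersed submanifold, and by Theorem~\ref{t:main} it need not be embedded. The assumption that $M$ is minimal somewhere cannot be dropped from Theorem~\ref{t:immersed}: in Example~\ref{ex:liouville}, $E_p$ has uncountably many components.

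The hypersurfaces of Theorem~\ref{t:main} are spherical outside $X$ and are built from a linear differential system with an irregular singular point. The link between such hypersurfaces and singular differential equations, and the use of divergent gauge transformations, are due to Kossovskiy and Shafikov \cite{KS16a,KS16b}. The new point here is that $X$ is a cross-section of a linear flow. Divergence destroys all continuous symmetries, but the return map of the flow survives as an automorphism. The proof of Theorem~\ref{t:immersed} uses the complete systems of \cite{KZ05,BRWZ04} at nonreal points of the complexification of $M$. The maximum principle then gives an estimate at the degenerate points, and we conclude with a rescaling argument in the manner of H.~Cartan \cite{Cartan35}.

Section~\ref{s:prelim} fixes notation and states the known results that we use. In Section~\ref{s:close} we study automorphisms close to the identity, and in Section~\ref{s:structure} we deduce Theorem~\ref{t:immersed}. Section~\ref{s:class}, which is independent of these two sections, contains the proofs of Theorem~\ref{t:main} and Corollary~\ref{c:borel}. We end with two examples in Section~\ref{s:examples}.

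\section{Preliminaries}\label{s:prelim}

\subsection{CR geometry}
We refer to \cite{BERbook} for the facts in this subsection. Let $M$ be given near $0$ by $\rho(Z,\bar Z)=0$, where $\rho=(\rho_1,\dots,\rho_d)$ is real and $\partial\rho_1\wedge\dots\wedge\partial\rho_d\neq0$. The \emph{complexification} of $M$ is the complex manifold $\mathcal M=\{(Z,\zeta)\colon\rho(Z,\zeta)=0\}$. Its \emph{real points} $(Z,\bar Z)$, $Z\in M$, form a maximally real submanifold.

Let $L_1,\dots,L_n$, $n=N-d$, be a local basis of the $(0,1)$ vector fields tangent to $M$. Then $M$ is \emph{minimal} at a point if and only if the Lie algebra generated by the $L_j$ and their conjugates spans the complexified tangent space there. It is \emph{finitely nondegenerate} at a point if the vectors $L^\alpha\rho_{k,Z}$ span $\C^N$ there. A connected $M$ is \emph{holomorphically nondegenerate} if and only if it is finitely nondegenerate at some point. Under the hypotheses of Theorem~\ref{t:immersed}, $M$ is minimal and finitely nondegenerate on a dense open subset.

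\subsection{Infinitesimal automorphisms}
The real Lie algebra $\hol(M,p)$ consists of the germs at $p$ of holomorphic vector fields $V$ such that $V+\bar V$ is tangent to $M$. We identify $V$ with its vector of coefficients and write $\exp V$ for its time-one map. Under the hypotheses of Theorem~\ref{t:immersed}, $\hol(M,p)$ is finite dimensional for every $p\in M$, by \cite{BER98}.

By Nagano's theorem \cite{Nagano66}, there is a unique germ $O_p$ at $p$ of a real-analytic submanifold of $M$ whose tangent spaces are spanned by the fields in $\hol(M,p)$. We call it the \emph{local orbit} of $p$. It is swept out by the points $(\exp V)(p)$ with $V\in\hol(M,p)$ small.

\subsection{Complete systems}
We need the following special case of the jet parametrization results of Kim and Zaitsev \cite{KZ05} and of Baouendi, Rothschild, Winkelmann and Zaitsev \cite{BRWZ04}; see also \cite{BER99}. Jets are taken in real local coordinates.

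\begin{theorem}\label{t:complete}
Let $S$ be a real-analytic generic submanifold which is minimal and finitely nondegenerate at $x_0$. There are an integer $k$, a neighborhood $\Omega$ of $j^k_{x_0}\id$ in the space of $k$-jets of maps $S\to S$, and a smooth map $\Phi$ on $\Omega$, such that
\[
j^{k+1}_xf=\Phi(j^k_xf)
\]
for every germ $f$, at a point $x$, of a smooth CR diffeomorphism of $S$ with $j^k_xf\in\Omega$.
\end{theorem}

By differentiating the system, one may replace $k$ by any larger integer.

\subsection{Borel invariants}
Let $\mathcal R_N$ be the set of convergent real power series $\rho(Z,\bar Z)$, $Z\in\C^N$, with $\rho(0)=0$ and $d\rho(0)\neq0$. We give it the $\sigma$-algebra generated by the Taylor coefficients.

\begin{definition}\label{d:borel}
A \emph{Borel invariant} is a measurable map $I$ from $\mathcal R_N$, or from a subset of it, to a separable metric space, such that $I(\rho)=I(\rho')$ whenever the germs $\{\rho=0\}$ and $\{\rho'=0\}$ are biholomorphically equivalent. It is \emph{complete} if the converse also holds.
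\end{definition}

\section{Automorphisms close to the identity}\label{s:close}

In this section $M$ satisfies the hypotheses of Theorem~\ref{t:immersed}, and $p=0$ is an arbitrary point of $M$. We first put a CR structure on the complexification, so that Theorem~\ref{t:complete} can be used at its nonreal points.

\begin{lemma}\label{l:sharp}
Let $\mathcal U$ be a sufficiently small coordinate ball around $0$ in $\mathcal M$. Identify it with
\[
M^\sharp=\{(Z,Z')\in\C^{2N}\colon(Z,\bar Z')\in\mathcal U\}.
\]
Then $M^\sharp$ is a real-analytic generic submanifold of $\C^{2N}$. There is a holomorphic function $\delta\not\equiv0$ on $\mathcal U$ such that $M^\sharp$ is minimal and finitely nondegenerate wherever $\delta\neq0$.
\end{lemma}

\begin{proof}
The set $M^\sharp$ is defined by the equations $\rho(Z,\bar Z')=0$ and their conjugates $\rho(Z',\bar Z)=0$. Their holomorphic gradients are
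\begin{equation}\label{e:grad}
\bigl(\rho_{k,Z}(Z,\zeta),0\bigr),\qquad\bigl(0,\overline{\rho_{k,\zeta}(Z,\zeta)}\bigr),\qquad \text{where }\zeta=\bar Z'.
\end{equation}
These $2d$ vectors are independent, so $M^\sharp$ is generic, of CR dimension $2n$.

Let $\mathcal L_1,\dots,\mathcal L_n$ be a basis of the holomorphic vector fields on $\mathcal U$ which annihilate $Z$, and let $\mathcal L_1',\dots,\mathcal L_n'$ be a basis of those which annihilate $\zeta$. The $(0,1)$ fields of $M^\sharp$ are spanned by the $\mathcal L_j$ and the $\overline{\mathcal L_j'}$. Holomorphic and antiholomorphic fields on $\mathcal U$ commute. Hence $M^\sharp$ is minimal at $x$ if
\begin{itemize}
\item[(i)] the Lie algebra generated by the $\mathcal L_j$ and the $\mathcal L'_j$ spans $T^{1,0}_x\mathcal U$.
\end{itemize}
By \eqref{e:grad}, it is finitely nondegenerate at $x$ if
\begin{itemize}
\item[(ii)] the vectors $\mathcal L^\alpha\rho_{k,Z}(x)$ span $\C^N$, and
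\item[(iii)] the vectors $\mathcal L'^\alpha\rho_{k,\zeta}(x)$ span $\C^N$.
\end{itemize}
All three conditions hold at a real point $x=(Z,\bar Z)$ at which $M$ is minimal and finitely nondegenerate, and $\mathcal U$ contains such a point. For each condition choose a determinant which does not vanish at that point, and let $\delta$ be the product of the three.
\end{proof}

The next proposition bounds the displacement of an automorphism on a ball by its displacement on a smaller ball. We write $\|\cdot\|_\Delta$ for the supremum norm on $\Delta$.

\begin{proposition}\label{p:doubling}
Let $\Delta$ be a ball centered at $0$. There are concentric balls $\Delta_0\Subset\Delta_1\subset\Delta$ and constants $C,\varepsilon>0$ such that
\[
\|H-\id\|_{\Delta_1}\leq C\,\|H-\id\|_{\Delta_0}
\]
for every holomorphic map $H\colon\Delta\to\C^N$ with $H(M\cap\Delta)\subset M$ and $\|H-\id\|_\Delta<\varepsilon$.
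\end{proposition}

\begin{proof}
Take $\mathcal U\Subset\Delta\times\Delta$ and $\delta$ as in Lemma~\ref{l:sharp}, and a smaller coordinate ball $\mathcal U'\Subset\mathcal U$. Put $\widehat H(Z,\zeta)=(H(Z),\bar H(\zeta))$. For small $\varepsilon$, the function $\rho\circ\widehat H$ is defined on $\mathcal U$ and vanishes at the real points, hence identically. Therefore $\widehat H$ maps $\mathcal U'$ into $\mathcal U$. On $M^\sharp$ it is the restriction of the holomorphic map $(Z,Z')\mapsto(H(Z),H(Z'))$, so it is a local CR diffeomorphism. In what follows $\widehat H-\id$ is computed in the coordinates of $\mathcal U$, where distances are comparable to those of $\C^{2N}$.

After a linear change of these coordinates, $\delta$ does not vanish identically on the last axis. As in the Weierstrass preparation theorem, there is then a polydisc $\mathcal P\Subset\mathcal U'$ centered at $0$ such that $\delta$ has no zeros on its distinguished boundary $\Gamma$. The projection $(Z,\zeta)\mapsto Z$ is a submersion on $\mathcal M$, so the image of $\mathcal P$ contains a ball $\Delta_1$ centered at $0$. Let $\Delta_0$ be the ball of half its radius.

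Choose $x_0\in\mathcal U'\cap(\Delta_0\times\Delta_0)$ with $\delta(x_0)\neq0$. Since $\mathcal U'\setminus\{\delta=0\}$ is connected, it contains a smooth arc $\gamma$ joining $x_0$ to $\Gamma$. Theorem~\ref{t:complete} applies to $M^\sharp$ at each point of the compact set $\gamma\cup\Gamma$. We choose finitely many of the resulting systems to cover this set, all of the same order $k$. By the Cauchy estimates, $\widehat H$ satisfies them if $\varepsilon$ is small. The identity satisfies them too, and their right-hand sides are locally Lipschitz. Hence
\[
|j^{k+1}_x(\widehat H-\id)|\leq C_1|j^k_x(\widehat H-\id)|,\qquad x\in\gamma\cup\Gamma.
\]
Every point of $\Gamma$ is joined to $x_0$ by a path of bounded length in $\gamma\cup\Gamma$. Gronwall's inequality and the Cauchy estimates near $x_0$ give
\[
\|\widehat H-\id\|_\Gamma\leq C_2|j^k_{x_0}(\widehat H-\id)|\leq C_3\|H-\id\|_{\Delta_0}.
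\]
By the maximum principle the same bound holds on $\mathcal P$. Projecting to $\Delta_1$ gives the claim.
\end{proof}

\begin{proposition}\label{p:exp}
Let $H_\nu$ be holomorphic maps on a fixed neighborhood of $0$ which send $M$ into $M$ and converge uniformly to the identity. Then, for large $\nu$, we have $H_\nu=\exp V_\nu$ near $0$, where $V_\nu\in\hol(M,0)$ and $V_\nu\to0$.
\end{proposition}

\begin{proof}
Since $\hol(M,0)$ is finite dimensional, we can choose a ball $\Delta$ on which the $H_\nu$ are defined and such that all elements of $\hol(M,0)$ are infinitesimal automorphisms of $M$ on a fixed neighborhood of $\bar\Delta$. Let $\Delta_0$ and $\Delta_1$ be as in Proposition~\ref{p:doubling}. We have $\exp V=\id+V+O(\|V\|^2)$. So in a small closed ball $\mathfrak b\subset\hol(M,0)$, the only element with $\exp V=\id$ is $0$.

Choose $U_\nu\in\mathfrak b$ which minimizes
\[
\varepsilon_\nu=\|G_\nu-\id\|_{\Delta_0},\qquad G_\nu=(\exp U_\nu)\circ H_\nu.
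\]
Then $\varepsilon_\nu\to0$. It follows that $U_\nu\to0$ and that $G_\nu\to\id$ uniformly on $\Delta$.

Suppose that $\varepsilon_\nu>0$ for infinitely many $\nu$. By Proposition~\ref{p:doubling}, the maps $(G_\nu-\id)/\varepsilon_\nu$ are uniformly bounded on $\Delta_1$. A subsequence converges, uniformly on $\Delta_0$, to a holomorphic map $V$. Dividing the identity $\rho(G_\nu,\overline{G_\nu})=0$ on $M$ by $\varepsilon_\nu$ and passing to the limit, we find that $V\in\hol(M,0)$. For large $\nu$ in the subsequence, $U_\nu-\varepsilon_\nu V$ lies in $\mathfrak b$, and on $\Delta_0$
\[
\exp(U_\nu-\varepsilon_\nu V)\circ H_\nu=G_\nu-\varepsilon_\nu V+o(\varepsilon_\nu)=\id+o(\varepsilon_\nu).
\]
This contradicts the choice of $U_\nu$. Hence $G_\nu=\id$ for large $\nu$, and we take $V_\nu=-U_\nu$.
\end{proof}

\section{The structure of the equivalence locus}\label{s:structure}

\begin{proof}[Proof of Theorem~\ref{t:immersed}]
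Let $q\in E_p$, and let $q'\in O_q$ be close to $q$. Then $q'=(\exp V)(q)$ for a small $V\in\hol(M,q)$, so $q'\in E_p$ and $\dim\hol(M,q')=\dim\hol(M,q)$. A basis of $\hol(M,q)$ is defined on a connected neighborhood of $q$, and its germs at $q'$ are independent. They therefore form a basis of $\hol(M,q')$, and $O_{q'}$ is the germ of $O_q$ at $q'$.

It follows that small representatives of the local orbits $O_q$, $q\in E_p$, form an atlas. This atlas makes $E_p$ an injectively immersed real-analytic manifold of dimension $\dim O_p$, with the stated tangent spaces. We call its topology the \emph{orbit topology}.

Next we show that $E_p$ is $\sigma$-compact in the orbit topology. Let $(M_m)$ be an exhaustion of $M$ by compact sets whose interiors cover $M$, and let $\Delta^m$ be the ball of radius $1/m$ around $p$. Let $\mathcal E_m$ be the set of holomorphic maps $H\colon\Delta^m\to\C^N$ with
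\[
|H|\leq m,\qquad|\det H'(p)|\geq1/m,\qquad H(M\cap\Delta^m)\subset M_m.
\]
By Montel's theorem, $\mathcal E_m$ is compact for locally uniform convergence. Each $H\in\mathcal E_m$ is an equivalence $(M,p)\to(M,H(p))$, and $E_p$ is the union of the sets $\{H(p)\colon H\in\mathcal E_m\}$.

If $H_\nu\to H$ in $\mathcal E_m$, then the maps $H^{-1}\circ H_\nu$ preserve $M$ and converge to the identity on a fixed neighborhood of $p$. Proposition~\ref{p:exp} gives
\[
H_\nu(p)=H\bigl((\exp V_\nu)(p)\bigr),\qquad V_\nu\to0.
\]
Since $H(O_p)=O_{H(p)}$, the points $H_\nu(p)$ converge to $H(p)$ in the orbit topology. Thus $H\mapsto H(p)$ is continuous for that topology, and $E_p$ is $\sigma$-compact. In particular it has at most countably many components.

An embedded submanifold is locally closed. Conversely, suppose that $E_p$ is locally closed in $M$. It is a countable union of compact sets, each contained in a small representative of a local orbit. By Baire's theorem, one of these representatives contains a nonempty relatively open subset of $E_p$. So for some $q$ the germ of the set $E_p$ at $q$ equals $O_q$. Local equivalences of $M$ preserve $E_p$ and the local orbits, and they act transitively on $E_p$. Hence the same holds at every $q\in E_p$, and $E_p$ is embedded.
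\end{proof}

\section{A class of hypersurfaces with nonclosed equivalence loci}\label{s:class}

Let $N$ and $\lambda_1,\dots,\lambda_{N-1}$ be as in Theorem~\ref{t:main}. We index the coordinates of $\C^{N+1}$ by $0,\dots,N$ and put
\[
J=\diag(-1,1,\dots,1),\qquad Q(a)=a^*Ja.
\]
Then $\{Q=0\}\subset\PP^N$ is the unit sphere and $\{Q<0\}$ is the unit ball. Let $U(Q)$ be the unitary group of $Q$. Writing $e_{jk}$ for the matrix units, we define
\[
\Lambda=\diag(0,\lambda_1,\dots,\lambda_{N-1},1),\qquad B=\frac1{4\sqrt N}\sum_{j=1}^N(e_{0j}+e_{j0}),\qquad A(w)=i\Lambda+wB.
\]
The operator norms are $\|\Lambda\|=1$ and $\|B\|=1/4$. For real $w$, the matrix $A(w)$ lies in the Lie algebra of $U(Q)$.

\subsection{The hypersurface}
Let $\tau_s(w)=w/(1-sw)$ be the flow of $w^2\partial/\partial w$. In the coordinate $-1/w$ it is the translation by $s$. Define an invertible matrix $P(w,s)$, holomorphic for $|sw|<1$, by
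\[
\frac{\partial P}{\partial s}(w,s)=P(w,s)A(\tau_sw),\qquad P(w,0)=I.
\]
Then $P(0,s)=e^{is\Lambda}$, and $P(w,s)\in U(Q)$ if $w$ and $s$ are real. For bounded $s,s'$ and small $w$ we have
\begin{equation}\label{e:cocycle}
P(w,s+s')=P(w,s)P(\tau_sw,s').
\end{equation}

Let $v(z)$ be the column vector $(1,z_1,\dots,z_{N-1},1)$, and put
\[
\Psi_w(z,s)=[P(w,s)v(z)]\in\PP^N.
\]
In affine coordinates,
\begin{equation}\label{e:psi0}
\Psi_0(z,s)=(e^{i\lambda_1s}z_1,\dots,e^{i\lambda_{N-1}s}z_{N-1},e^{is}).
\end{equation}
Hence $\Psi_w$ is locally biholomorphic in $(z,s)$ on any given compact set, if $w$ is small enough.

For real $u$ and $t$ put
\[
r(z,u,t)=Q\bigl(P(u,it)v(z)\bigr).
\]
The function
\[
r(z,0,t)=-1+\sum_{j=1}^{N-1}e^{-2\lambda_jt}|z_j|^2+e^{-2t}
\]
has negative $t$-derivative and decreases from $+\infty$ to $-1$. By the implicit function theorem, the equation $r=0$ defines a real-analytic function $t=\varphi(z,u)$ near $\C^{N-1}\times\{0\}$. The value $\varphi(z,0)$ depends only on the moduli $|z_j|$.

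\begin{definition}\label{d:M}
We let $M$ be the set of points
\[
(z,w)=\bigl(z,\tau_{i\varphi(z,u)}(u)\bigr)=\Bigl(z,\frac u{1-iu\varphi(z,u)}\Bigr),
\]
where $(z,u)$ ranges over a sufficiently small connected neighborhood of $\C^{N-1}\times\{0\}$ in $\C^{N-1}\times\R$.
\end{definition}

On $M$ we have
\begin{equation}\label{e:graph}
\real w=u+O(u^3),\qquad\imag w=|w|^2\varphi(z,u).
\end{equation}
So $M$ is a real-analytic graph $\imag w=h(z,\real w)$ which contains $X$.

Let $Y_\pm$ be the solution of
\[
w^2Y'=YA(w),\qquad Y(\pm1)=I,
\]
on the half-plane $\{\pm\real w>0\}$. It takes values in $U(Q)$ on the real half-axis. Define $D_\pm(z,w)=[Y_\pm(w)v(z)]$. If $w$ and $\tau_sw$ lie in the half-plane and $|sw|<1$, then $Y_\pm(\tau_sw)=Y_\pm(w)P(w,s)$, and therefore
\begin{equation}\label{e:dev}
D_\pm(z,\tau_sw)=Y_\pm(w)\Psi_w(z,s).
\end{equation}

\begin{lemma}\label{l:spherical}
The map $D_\pm$ is locally biholomorphic along $M\cap\{\pm\real w>0\}$ and sends this set into the sphere. The hypersurface $M$ is pseudoconvex, and it is strictly pseudoconvex exactly outside $X$.
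\end{lemma}

\begin{proof}
By \eqref{e:dev}, $D_\pm$ is locally biholomorphic at $(z,w)$ if $\Psi_w$ is locally biholomorphic at $(z,0)$, which is the case near $X$. For real $u\neq0$ we have $Y_\pm(u)\in U(Q)$, so
\[
Q\bigl(Y_\pm(\tau_{it}u)v(z)\bigr)=r(z,u,t).
\]
Thus $D_\pm$ sends $M$ into the sphere and the side $t>\varphi$ into the ball. Since $\partial(\tau_{it}u)/\partial t=iw^2$, this is the side $\imag w>h$ for both signs of $u$. That side is therefore strictly pseudoconvex along $M\setminus X$, and pseudoconvex along $M$ by continuity. The Levi form vanishes along the complex hypersurface $X$.
\end{proof}

\subsection{Formal and convergent symmetries}
The maps of $M$ are governed by the equation
\begin{equation}\label{e:gauge}
w^2K'=[K,A(w)]
\end{equation}
for a matrix power series $K(w)=\sum_{m\geq0}K_mw^m$.

\begin{lemma}\label{l:gauge}
\begin{itemize}
\item[(a)] For every diagonal matrix $K_0$, equation \eqref{e:gauge} has a unique formal solution with constant term $K_0$. If the diagonal entries of $K_0$ have modulus one, then $K(u)^*JK(u)=J$ as a power series in the real variable $u$.
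\item[(b)] Every convergent solution of \eqref{e:gauge} is a constant scalar matrix.
\end{itemize}
\end{lemma}

\begin{proof}
The equation says that $[K_0,\Lambda]=0$, which means that $K_0$ is diagonal, and that
\begin{equation}\label{e:rec}
i[K_{m+1},\Lambda]=mK_m-[K_m,B],\qquad m\geq0.
\end{equation}
The off-diagonal part of \eqref{e:rec} determines the off-diagonal part of $K_{m+1}$. The diagonal part of $[K_m,B]$ depends only on the off-diagonal part of $K_m$. So the diagonal part of \eqref{e:rec} holds automatically for $m=0$, and it determines the diagonal part of $K_m$ for $m\geq1$. This proves existence and uniqueness.

Put $K^\dagger(w)=JK(\bar w)^*J$. Since $A^\dagger=-A$, the series $K^\dagger$ also solves \eqref{e:gauge}, and so does the product $K^\dagger K$. If its constant term is $I$, then $K^\dagger K=I$ by uniqueness. This proves (a).

For $m\geq1$, \eqref{e:rec} gives $2\|K_{m+1}\|\geq(m-\frac12)\|K_m\|$. If $K_m\neq0$ for some $m\geq1$, the coefficients grow factorially and $K$ diverges. A convergent solution is therefore constant. By \eqref{e:rec} with $m=0$, it is a diagonal matrix which commutes with $B$, hence a scalar matrix.
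\end{proof}

\begin{lemma}\label{l:maps}
Let $k\in\Z$, and let $\Theta$ be a diagonal unitary matrix of size $N-1$. Let $K$ be the formal solution of \eqref{e:gauge} with $K_0=\diag(1,\Theta,1)$. Then the equation
\begin{equation}\label{e:implicit}
\Psi_w(F,s)=[K(w)v(z)],\qquad F(z,0)=R^k\Theta z,\quad s(z,0)=-2\pi k,
\end{equation}
has a unique solution $(F,s)$ in power series in $w$ with coefficients holomorphic in $z$. The formal map
\[
H_{k,\Theta}(z,w)=\bigl(F(z,w),\tau_{s(z,w)}(w)\bigr)
\]
is invertible and sends $M$ into $M$. If $\Theta=I$, it converges in a neighborhood of $X$.
\end{lemma}

\begin{proof}
By \eqref{e:psi0}, the equation holds at $w=0$, and $\Psi_0$ is locally biholomorphic. The implicit function theorem gives the unique solution. It converges if $\Theta=I$, because then $K=I$. The map is invertible because $F(z,0)=R^k\Theta z$ and $\tau_sw=w+O(w^2)$.

By \eqref{e:gauge}, the $\sigma$-derivative of $P(u,\sigma)K(\tau_\sigma u)P(u,\sigma)^{-1}$ vanishes. Hence
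\begin{equation}\label{e:horizontal}
P(u,\sigma)K(\tau_\sigma u)=K(u)P(u,\sigma)
\end{equation}
as power series in $u$ with coefficients entire in $\sigma$.

Now substitute $w=\tau_{it}u$ with $t=\varphi(z,u)$, and put
\[
u'=\tau_{\real s}(u),\qquad t'=t+\imag s.
\]
These are real power series in $u$, and $H_{k,\Theta}(z,w)=(F,\tau_{it'}u')$. Equation \eqref{e:implicit} reads $P(w,s)v(F)=cK(w)v(z)$ with a scalar $c$. We multiply it on the left by $P(u,it)$ and use \eqref{e:cocycle} and \eqref{e:horizontal} to obtain
\[
P(u,\real s)\,P(u',it')v(F)=c\,K(u)\,P(u,it)v(z).
\]
Both $P(u,\real s)$ and $K(u)$ preserve $Q$. Therefore
\[
r(F,u',t')=|c|^2r(z,u,t)=0.
\]
At $u=0$ we have $t'=\varphi(z,0)=\varphi(F,0)$. Uniqueness in the implicit function theorem gives $t'=\varphi(F,u')$, which says that $H_{k,\Theta}$ sends $M$ into $M$.
\end{proof}

We now show that there are no other convergent maps.

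\begin{proposition}\label{p:all}
Let $p=(z_0,0)$, and let $H=(F,G)\colon(M,p)\to(M,q)$ be a germ of a biholomorphism. Then $H$ is the germ at $p$ of $H_{k,I}$ for some $k\in\Z$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:spherical}, $H$ preserves $X$. So $G=a(z)w+O(w^2)$ with $a(z_0)\neq0$. By \eqref{e:graph}, on $M$ we have $G=a(z)u+O(u^2)$ and $\imag G=O(u^2)$. Thus the holomorphic function $a$ is real, hence a nonzero real constant. The function $s=1/(aw)-1/G$ is then holomorphic near $p$, and
\[
G(z,w)=\tau_{s(z,w)}(aw).
\]

Let $\pm$ be the sign of $a$. For small $\eta$, the map $H$ sends the connected open set
\[
\mathcal O=\{|z-z_0|<\eta,\ 0<|w|<\eta,\ |\arg w|<\pi/4\}
\]
into $\{\pm\real w>0\}$. By the theorem of Poincar\'e and Alexander \cite{Poincare07,Alexander74}, a local biholomorphism between open pieces of the sphere is given by an element of $U(Q)$. By Lemma~\ref{l:spherical}, there is therefore $g\in U(Q)$ such that $D_\pm\circ H=g\circ D_+$ near a point of $M\cap\mathcal O$, and hence on all of $\mathcal O$. For small real $w>0$ put
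\[
\widetilde K(w)=Y_\pm(aw)^{-1}g\,Y_+(w).
\]
We evaluate the identity $D_\pm\circ H=g\circ D_+$ at $(z,\tau_\sigma w)$, for small complex $\sigma$. Using \eqref{e:dev} and the relation $a\tau_\sigma(w)=\tau_{\sigma/a}(aw)$, we get
\begin{equation}\label{e:key}
\widetilde K(w)\Psi_w(z,\sigma)=\Psi_{aw}\Bigl(F(z,\tau_\sigma w),\ \frac\sigma a+s(z,\tau_\sigma w)\Bigr).
\end{equation}

The right-hand side of \eqref{e:key} is holomorphic in $(z,\sigma,w)$ in a full neighborhood of $(z_0,0,0)$. At $w=0$ it equals $\Psi_0(F(z,0),\sigma/a+s(z,0))$, which is locally biholomorphic in $(z,\sigma)$. Composing it with the local inverse of $\Psi_w$, we obtain biholomorphisms $\Xi_w$ defined on a fixed neighborhood of $[v(z_0)]$ in $\PP^N$. They depend holomorphically on $w$ near $0$, and $\Xi_w=\widetilde K(w)$ for $w>0$.

In that neighborhood choose $N+2$ points in general position whose images under $\Xi_0$ are also in general position. For small $w$ there is a unique projective transformation which agrees with $\Xi_w$ at these points, and it depends holomorphically on $w$. Lift it to a holomorphic germ $K\colon(\C,0)\to SL(N+1,\C)$. For $w>0$, the matrix $K(w)$ is a scalar multiple of $\widetilde K(w)$. The differential equation of $Y_\pm$ then gives
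\begin{equation}\label{e:twisted}
w^2K'=KA(w)-a^{-1}A(aw)K+\mu K
\end{equation}
with a scalar function $\mu$. Since $\tr(K^{-1}K')=0$, we find that $\mu$ is the constant
\[
\mu=\frac{i(a^{-1}-1)\tr\Lambda}{N+1}.
\]
So \eqref{e:twisted} holds for all $w$ near $0$.

At $w=0$ it says that $K_0\Lambda K_0^{-1}=a^{-1}\Lambda+i\mu I$. Hence the real affine map $x\mapsto x/a+i\mu$ permutes the numbers $0,\lambda_1,\dots,\lambda_{N-1},1$. Such a map is either the identity or $x\mapsto1-x$, and the latter is excluded because $0<\lambda_j<1/2$. Thus $a=1$ and $\mu=0$, and $K$ is a convergent solution of \eqref{e:gauge}. By Lemma~\ref{l:gauge}(b), it is a scalar matrix.

Equation \eqref{e:key} with $\sigma=0$ now reads
\[
\Psi_w\bigl(F(z,w),s(z,w)\bigr)=[v(z)].
\]
This holds for $w>0$, and hence for all $(z,w)$ near $p$. By \eqref{e:psi0}, we get $s(z,0)=-2\pi k$ and $F(z,0)=R^kz$ for some $k\in\Z$. The uniqueness in Lemma~\ref{l:maps} shows that $H=H_{k,I}$.
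\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $M$ be as in Definition~\ref{d:M}. It has the required pseudoconvexity properties by Lemma~\ref{l:spherical}. Put $T=H_{1,I}$. The last component of $H_{k,I}$ is $w-2\pi kw^2+O(w^3)$, so these maps have distinct germs at every point of $X$. The last component of $T^k$ has the same expansion. By Proposition~\ref{p:all}, $T^k=H_{k,I}$, and (a) follows. For (b), choose $\Theta$ with $\Theta z=z'$ and use the formal map $H_{0,\Theta}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:borel}]
Choose the $\lambda_j$ so that $1,\lambda_1,\dots,\lambda_{N-1}$ are linearly independent over the rationals. Then $R$ is ergodic for the Haar measure on the torus $\mathbb T=\{|z_1|=\dots=|z_{N-1}|=1\}$. For $\theta\in\mathbb T$, the series
\[
\rho_\theta=\imag w-h(z+\theta,\real w)
\]
defines a translate of the germ of $M$ at $(\theta,0)$. This germ is pseudoconvex. It is also holomorphically nondegenerate, because $M$ is connected and has strictly pseudoconvex points. The Taylor coefficients of $\rho_\theta$ depend continuously on $\theta$.

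Let $I$ be a Borel invariant. By Theorem~\ref{t:main}(a), the measurable map $\theta\mapsto I(\rho_\theta)$ is invariant under $R$. By ergodicity, it is constant on a set of full measure. If $I$ were complete, this set would lie in a single orbit of $R$, which is countable.
\end{proof}

\section{Examples}\label{s:examples}

\begin{example}
To see the role of $B$, carry out the construction of Section~\ref{s:class} with $N=2$ and $B=0$. The resulting hypersurface is the union of $X$ and the set
\[
e^{-2\lambda_1t}|z|^2+e^{-2t}=1,\qquad t=\frac{\imag w}{|w|^2}.
\]
It is invariant under all the maps $(z,w)\mapsto(e^{i\theta}z,\tau_sw)$ with $\theta,s\in\R$, and
\[
T^k(z,w)=\Bigl(e^{2\pi ik\lambda_1}z,\ \frac w{1+2\pi kw}\Bigr).
\]
For the matrix $B$ of Section~\ref{s:class}, only this cyclic subgroup survives. The pole of $T^k$ approaches $X$ as $|k|\to\infty$. This shows how $T^k(p)$ can return arbitrarily close to $p$ while the maps $T^k$ have no common domain, so that Proposition~\ref{p:exp} does not apply to them.
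\end{example}

\begin{example}\label{ex:liouville}
We construct a holomorphically nondegenerate, nowhere minimal generic submanifold $M\subset\C^5$ for which $E_0$ has uncountably many connected components. The construction uses the classical small divisor obstruction. Put
\[
q_1=2,\quad q_{k+1}=2^{q_k^2},\qquad\alpha=\sum_{j\geq1}\frac1{q_j},\qquad p_k=\sum_{j\leq k}\frac{q_k}{q_j},\qquad\delta_k=\alpha q_k-p_k.
\]
Then $p_k$ is an integer with $0<p_k<q_k$, and $0<\delta_k\leq2q_k2^{-q_k^2}$. In particular $\alpha$ is irrational. Let $S$ be the set of $c\in\R$ for which there is a constant $C$ with
\[
|\sin(\pi q_kc)|\leq C^{q_k}\delta_k\qquad\text{for all }k.
\]
The set $S$ has measure zero, because $C^{q_k}\delta_k\to0$ for each $C$. It is uncountable, because it contains all sums $\sum\epsilon_j/q_j$ with $\epsilon_j\in\{0,1\}$.

On $\Omega=\{(x,y,t,u)\in\R^4\colon|x|,|y|<1\}$ consider the real-analytic vector field
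\[
\xi=\xi_0+g(x,y,t)\frac\partial{\partial u},\qquad\xi_0=x\frac\partial{\partial x}-\alpha y\frac\partial{\partial y},\qquad g=\sum_{k\geq1}\sin(\pi q_kt)\,x^{p_k}y^{q_k}.
\]
Let $M$ be the image of a small connected neighborhood of $\{0\}\times\Omega$ in $\C\times\Omega$ under the map
\[
(z,\omega)\mapsto\bigl(z,\exp(i|z|^2\xi)(\omega)\bigr)\in\C\times\C^4,
\]
where we use the complexified flow of $\xi$. This is a generic submanifold of CR dimension one. In the coordinates $(z,\omega)$, its $(0,1)$ vectors are spanned by $L=\partial/\partial\bar z-iz\xi$, and $[L,\bar L]=2i\xi$. So $M$ is Levi nondegenerate where $\xi\neq0$, and hence holomorphically nondegenerate. The Lie algebra generated by $L$ and $\bar L$ spans the distribution
\[
\mathcal D=\langle\partial/\partial z,\ \partial/\partial\bar z,\ \xi\rangle,
\]
so $M$ is nowhere minimal. The rank of $\mathcal D$ is two exactly on $\Sigma=\{x=y=0\}$. Local equivalences preserve both $\mathcal D$ and $\Sigma$.

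Call a point $q\in\Sigma$ \emph{good} if it lies on a four-dimensional real-analytic submanifold of $M$ which is transversal to $\Sigma$ and to which $\mathcal D$ is tangent. This property is invariant under local equivalences. Such a submanifold is locally a graph $t=t(x,y)$, $u=u(x,y)$, with $\xi_0t=0$ and $\xi_0u=g$. Since $\alpha$ is irrational, $t$ is constant on it. Since $\xi_0(x^{p_k}y^{q_k})=-\delta_kx^{p_k}y^{q_k}$, the second equation has a convergent solution exactly when this constant lies in $S$. So $q$ is good if and only if $t(q)\in S$. The origin is good, and therefore $t(E_0)\subset S$.

Conversely, let $c\in S$. The series
\[
f(x,y,t)=-\sum_{k\geq1}\frac{2\sin(\pi q_kc)}{\delta_k}\cos\bigl(\pi q_k(t+c)\bigr)\,x^{p_k}y^{q_k}
\]
converges in a complex neighborhood of the origin and satisfies $\xi_0f=g(x,y,t+2c)-g(x,y,t)$. Hence the real-analytic map $(x,y,t,u)\mapsto(x,y,t+2c,u+f)$ preserves $\xi$. Its complexification, extended by the identity in $z$, is an equivalence from $(M,0)$ to the germ of $M$ at a point with $t=2c$. We conclude that
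\[
2S\subset t(E_0)\subset S.
\]
Thus the continuous function $t$ maps $E_0$ onto an uncountable, totally disconnected set. So $E_0$ has uncountably many connected components, and the conclusion of Theorem~\ref{t:immersed} fails for $M$.
\end{example}

\end{document}
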